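\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\textbf{Lensing echoes dominate the fast spectro-temporal correlations of unresolved black holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signal from an unresolved black hole mixes lensed echoes with the much stronger correlations of the accretion flow itself. We show that for line emission the two separate at high Fourier frequency. For a stochastic equatorial disk whose fast fluctuations are local, the cross-spectrum of two different photon energies reduces, with a controlled error, to a sum over pairs of distinct rays leaving the same point. The phase of each term is set by the geometric delay, and the self-correlation of the direct image drops out. This holds for any spin, any inclination short of edge-on, and any finite set of image orders, including the direct image. It covers Mat\'ern-type sources with any finite correlation time. The delays trace surfaces that are independent of the source statistics. When the first two images are free of caustics, we prove that the rims of the leading surface determine the mass, spin and inclination uniquely.
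\end{abstract}

\section{Introduction}

Light emitted near a black hole (BH) reaches a distant telescope along many paths. A fluctuation of the emitting gas appears first in the direct image ($n=0$), and then in each of the indirect images ($n\ge1$) that form the photon ring \cite{Johnson,GL}. General relativity fixes the delays between these appearances. The fluctuations themselves are random, and their statistics are poorly known. The problem is to measure the delays without a model of those statistics.

Hadar, Johnson, Lupsasca and Wong proposed using two-point correlations for this purpose \cite{HJLW}. Simulations support the idea when the source is at least partly resolved by interferometry \cite{Wong,Bez1,Bez2}. For the total light curve the outlook is worse. The echo peak disappears when the source correlation time exceeds the delay \cite{CGL}. What remains is a weak modulation of the power spectrum \cite{CGL} or of the structure function \cite{Palumbo}, which is hard to tell apart from source structure.

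Hadar, Harikesh and Chelouche suggested that spectral resolution could replace angular resolution \cite{HHC}. They introduced the spectro-temporal autocorrelation (STAC) function and computed its near-critical part, for a Gaussian covariance and with the redshift evaluated at the photon shell. That approximation does not control the largest terms, which correlate the direct image with itself and with the $n=1$ image. The same authors later computed these terms numerically for an orbiting hotspot, and trained a neural network to infer BH parameters within that model \cite{HHC2}. In the observable maps, the direct and lensed correlations remain superposed.

In this paper we treat the direct and indirect images of a stochastic disk analytically, without a near-critical or small-inclination approximation. Let $S_{gg'}(\omega)$ be the Fourier transform of the STAC in the lag, where $g,g'$ are the two photon energies in units of the line energy. For a broad class of sources, whose spectrum falls off with exponent $p$, we prove that for $g\ne g'$
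\begin{equation}\label{eq:intro}
S_{gg'}(\omega)=|\omega|^{-p}\sum_j c_j\,e^{i\omega\cT_j}+O(|\omega|^{-p-1}),\qquad c_j>0 .
\end{equation}
The sum runs over pairs of rays that leave a common point and arrive with redshifts $g$ and $g'$, and $\cT_j$ is their relative delay. The direct self-correlation decays faster than any power of $\omega$. The echoes therefore become the \emph{leading} signal, however long the correlation time. We then show how the delays determine the BH parameters.

The mechanism is simple. An energy channel sees one curve of constant redshift in each image of the disk. Two such curves in the same image do not meet, but curves from different images can cross. Fast fluctuations are correlated only over short distances, so only the crossings contribute.

Several ingredients come from earlier work. Velocity channels are used to map disks in Doppler tomography \cite{MH}, and cross-spectra are standard in X-ray timing \cite{Uttley}. Describing a random source by a local spectrum, and reading ray geometry from its high-frequency correlations, are ideas from passive imaging and random inverse problems \cite{CdV,LPS}. The survival of a delay as a kink in the covariance of a rough point source is noted for lensed quasars in \cite{Quells}. What is new here, to our knowledge, is the removal of the direct term for an extended unresolved source, the formula that replaces it, and the inversion of the resulting delays.

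Sec.~\ref{sec:kerr} describes the images and Sec.~\ref{sec:obs} the observable. Sec.~\ref{sec:model} defines the source class and derives \eqref{eq:intro}. Sec.~\ref{sec:param} treats the inverse problem, and Sec.~\ref{sec:real} discusses limitations. We set $G=c=1$.

\section{The Kerr geometry \& its images}\label{sec:kerr}

We use Boyer-Lindquist coordinates for a Kerr BH with $|a|<M$, and write $\Delta=r^2-2Mr+a^2$. The observer is at infinity, at azimuth $0$ and inclination $\theta_o<\pi/2$. A screen point $y=(\alpha,\beta)$ fixes the energy-rescaled angular momentum and Carter constant \cite{GL},
\begin{equation}
\lambda=-\alpha\sin\theta_o,\qquad \eta=(\alpha^2-a^2)\cos^2\theta_o+\beta^2 .
\end{equation}
The source is an equatorial annulus $\cA=\{r_1\le r\le r_2\}$ outside the horizon, with points $x=(r\cos\phi,r\sin\phi)$. The gas has a smooth, stationary, axisymmetric velocity field and emits a line of rest frequency $\nu_{\rm line}$.

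Let $Y_n$ be the set of screen points whose ray, traced backwards, makes its $(n+1)$th equatorial crossing inside $\cA$. This set is compact. Rays that reach $r\le r_2$ have bounded $y$. Also, $\eta$ stays away from zero, since as $\eta\to0$ the Mino time to the equator diverges, while these rays plunge in bounded Mino time. We fix $N$ and let $Y$ be the disjoint union of $Y_0,\dots,Y_N$. Orders above $N$ are discussed in Sec.~\ref{sec:tail}.

Each $y\in Y$ has an emission point $x(y)$, a redshift factor $g(y)=\nu/\nu_{\rm line}$, and a travel time $t(y)$, from which a common infinite constant is subtracted. The crossings are transverse, so these functions are smooth, even at caustics.

We call image $n$ \emph{simple} if $x:Y_n\to\cA$ is a diffeomorphism, and then write $t_n(x)$, $g_n(x)$ and $\lambda_n(x)$. Kerr images need not be simple \cite{GL,Zhou}, and our main formula does not assume that they are. We will also use two facts, proved in App.~\ref{app:curv}.
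\begin{itemize}
\item[(A)] For $\theta_o>0$, exactly two rays of each order with $\lambda=0$ connect a given ring to the observer. The difference between the travel times of the two direct ones increases strictly with $\theta_o$.
\item[(B)] All images $n\le N$ are simple if $a=0$. The same holds for every spin if $\theta_o$ is small enough.
\end{itemize}

\section{The spectro-temporal cross-spectrum}\label{sec:obs}

An emissivity fluctuation $\Delta j(t,x)$ produces a flux fluctuation in channel $g$ given by
\begin{equation}
\Delta f_g(t)=\int_Y dm_g(y)\,\Delta j\big(t-t(y),x(y)\big),\qquad
dm_g=w(y)\,\delta\big(g-g(y)\big)\,d^2y .
\end{equation}
In \cite{HHC}, $w\propto g^3r/\cos\Theta$, with $\Theta$ the emission angle. We use only that $w$ is smooth and positive, so it may include a stationary attenuation. The measure $dm_g$ lives on the level set $L_g=\{y\in Y:g(y)=g\}$, and we denote its total mass by $F(g)$.

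The STAC and its cross-spectrum are
\begin{equation}
C_{gg'}(T)=\langle\Delta f_g(t)\,\Delta f_{g'}(t+T)\rangle,\qquad
S_{gg'}(\omega)=\int dT\,e^{i\omega T}C_{gg'}(T).
\end{equation}
We regard $\Delta j$ as a field on the whole plane, of which only $\cA$ shines. It is stationary in time and need not be Gaussian. Define
\begin{equation}
\hat K(\omega;X,\xi)=\int dT\,e^{i\omega T}\big\langle\Delta j(t,X-\tfrac12\xi)\,\Delta j(t+T,X+\tfrac12\xi)\big\rangle .
\end{equation}
Then, exactly,
\begin{equation}\label{eq:exact}
S_{gg'}(\omega)=\int_{L_g\times L_{g'}}dm_g(y)\,dm_{g'}(y')\,e^{i\omega[t(y')-t(y)]}\,\hat K(\omega;X,\xi),
\end{equation}
where $\xi=x(y')-x(y)$ and $X=\frac12[x(y)+x(y')]$.

An \emph{echo pair} is a point of $L_g\times L_{g'}$ with $\xi=0$. For $g\ne g'$ it consists of two distinct rays from the same point, so it exists only because of lensing. We call the channels $(g,g')$ \emph{regular} if
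\begin{itemize}
\item[(i)] $g\ne g'$, and the gradient of $g(y)$ does not vanish on $L_g$ or $L_{g'}$;
\item[(ii)] every echo pair is emitted from the interior of $\cA$, and near it $\xi$ is a smooth coordinate system on $L_g\times L_{g'}$.
\end{itemize}
Condition (ii) says that the two curves of constant redshift cross transversally on the disk. If the images are simple, Sard's theorem shows that almost all channels are regular.

By compactness, regular channels have finitely many echo pairs. Near the $j$th pair, emitted at $x_j$, we expand
\begin{equation}\label{eq:expand}
dm_g\,dm_{g'}=\big[W_j+O(|\xi|)\big]d^2\xi,\qquad
t(y')-t(y)=\cT_j+q_j\cdot\xi+O(|\xi|^2).
\end{equation}
This defines the weight $W_j>0$, the delay $\cT_j$ and the covector $q_j$. None of them depends on the source statistics.

For two simple images $n\neq n'$, the triples $(g,g',\cT)$ lie on the \emph{echo surface}
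\begin{equation}\label{eq:surface}
\Sigma_{nn'}=\big\{\big(g_n(x),\;g_{n'}(x),\;t_{n'}(x)-t_n(x)\big):x\in\cA\big\}.
\end{equation}
Writing it locally as $\cT(g,g')$, and setting $\mu_n=w\,|\det\partial y/\partial x|$, we have
\begin{equation}
W=\frac{\mu_n\,\mu_{n'}}{|\det\partial(g_n,g_{n'})/\partial x|},\qquad
q=\nabla t_n+\frac{\partial\cT}{\partial g}\nabla g_n=\nabla t_{n'}-\frac{\partial\cT}{\partial g'}\nabla g_{n'} .
\end{equation}
The first formula is the Jacobian of the two delta functions. The second holds because $q$ must agree with $\nabla t_n$ along the first curve and with $\nabla t_{n'}$ along the second.

\section{Source model \& computation}\label{sec:model}

We replace a specific covariance by an assumption of locality. Take units with $M=1$. At the frequency $\omega$ considered, we assume that there are an amplitude $Q$ and a \emph{coherence length} $\ell\le1$ such that
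\begin{equation}\label{eq:H}
|\hat K(\omega;X,\xi)|+|\nabla_X\hat K(\omega;X,\xi)|\le Q\,E(|\xi|/\ell)
\end{equation}
for all $\xi$ and all $|X|\le r_2$. Here $E$ is a fixed, bounded, non-increasing function with $\int_0^\infty E(s)s^3ds<\infty$. The local spectrum of the source is
\begin{equation}
P(X;\omega,k)=\int d^2\xi\;e^{ik\cdot\xi}\hat K(\omega;X,\xi).
\end{equation}
It is real, because $\hat K(\omega;X,-\xi)=\hat K(\omega;X,\xi)^*$, and its natural size is $Q\ell^2$.

We now evaluate \eqref{eq:exact} for regular channels. Below, $c$ denotes constants that depend on $E$, $w$, $N$, the channels, and the geometry of the rays and flow, but not on $\omega$, $Q$ or $\ell$. Choose $\epsilon>0$ so small that the set $|\xi|<\epsilon$ in $L_g\times L_{g'}$ is a disjoint union of neighborhoods of the echo pairs, each mapped diffeomorphically by $\xi$ onto a disk. There are three sources of error.

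First, the region $|\xi|\ge\epsilon$ contributes at most $F(g)F(g')\,Q\,E(\epsilon/\ell)$. Since $E$ is non-increasing, $E(s)\le4s^{-4}\int_0^\infty E(u)u^3du$. This contribution is thus at most $cQ\ell^4$.

Second, in the $j$th neighborhood we drop the remainders in \eqref{eq:expand} and replace $X=x_j+O(|\xi|)$ by $x_j$. By \eqref{eq:H} and $|e^{iu}-1|\le|u|$, the integral changes by at most
\begin{equation}
cQ\int d^2\xi\,E(|\xi|/\ell)\,\big(|\xi|+|\omega||\xi|^2\big)\le cQ\,(\ell^3+|\omega|\ell^4).
\end{equation}
What remains is
\[
W_je^{i\omega\cT_j}\int_{|\xi|<\epsilon}d^2\xi\,e^{i\omega q_j\cdot\xi}\hat K(\omega;x_j,\xi).
\]

Third, we extend this integral to the whole plane. The cost is at most
\[
W_jQ\,\epsilon^{-1}\int d^2\xi\,|\xi|\,E(|\xi|/\ell)\le cQ\ell^3 .
\]
Adding the three bounds proves our main formula.

\begin{result}\label{res:main}
Let the source obey \eqref{eq:H}. For any spin, any $\theta_o<\pi/2$, any finite $N$ and any regular channels,
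\begin{equation}\label{eq:main}
\Big|\,S_{gg'}(\omega)-\sum_jW_j\,P(x_j;\omega,\omega q_j)\,e^{i\omega\cT_j}\Big|\le c\,Q\ell^3\,(1+|\omega|\ell).
\end{equation}
\end{result}

The source statistics enter each term only through the real factor $P$. The direct self-correlation $S^{00}$, the part of \eqref{eq:exact} with $y,y'\in Y_0$, obeys a stronger bound. If the direct image is simple, the curves $g_0(x)=g$ and $g_0(x)=g'$ are disjoint, and so lie a distance $d>0$ apart. Equations \eqref{eq:exact} and \eqref{eq:H} then give
\begin{equation}\label{eq:direct}
|S^{00}_{gg'}(\omega)|\le F(g)F(g')\,Q\,E(d/\ell).
\end{equation}
The same argument applies to the self-correlation of any simple image.

\subsection{Sources with long correlation times}

Formula \eqref{eq:main} is useful whenever $\ell$ is small and $|\omega|\ell$ is bounded. This is the case for the covariance of \cite{HHC} at fixed $\omega$, when its three correlation lengths are small and comparable. More importantly, $\ell$ becomes small at high frequency even when the correlation lengths are large.

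We call a source \emph{Mat\'ern-type of order} $p>3$ if, for all multi-indices $\sigma,\varsigma$,
\begin{equation}\label{eq:symbol}
|\partial_X^\sigma\partial_k^\varsigma P|\le c_{\sigma\varsigma}(1+|\omega|+|k|)^{-p-|\varsigma|},\qquad
P=P_p+O\big((|\omega|+|k|)^{-p-1}\big),
\end{equation}
where $P_p$ is positive and homogeneous of degree $-p$ in $(\omega,k)$.

An example is the inhomogeneous, anisotropic, advected disk field of Lee and Gammie \cite{LG}. It is obtained by applying $(1-\nabla\cdot\Lambda\nabla)^{-1}$ to weighted white noise in $(t,x)$. Take the tensor $\Lambda$ to be time-independent and uniformly positive, with all derivatives bounded. The elliptic calculus \cite{Hor} then shows that the covariance is a classical pseudodifferential operator of order $-4$ with positive principal symbol. Its Weyl symbol is $P$, so \eqref{eq:symbol} holds with $p=4$, for any finite correlation time.

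To check \eqref{eq:H}, write $\hat K=(2\pi)^{-2}\int d^2k\,e^{-ik\cdot\xi}P$ and integrate by parts in $k$. This gives
\[
|\xi^\varsigma\hat K|+|\xi^\varsigma\nabla_X\hat K|\le c\,(1+|\omega|)^{2-p-|\varsigma|}.
\]
Hence \eqref{eq:H} holds with
\begin{equation}
\ell=(1+|\omega|)^{-1},\qquad Q\propto\ell^{\,p-2},\qquad E(s)=(1+s)^{-m},
\end{equation}
for any $m>4$. The error in \eqref{eq:main} is therefore $O(|\omega|^{-p-1})$, and \eqref{eq:direct} decays faster than any power. Since $\Delta j$ is real, $P$ is even in $(\omega,k)$. We obtain \eqref{eq:intro}, with
\begin{equation}
c_j=W_j\,P_p(x_j;1,q_j)>0 .
\end{equation}
Positivity prevents different echoes from cancelling, and this makes the delays recoverable.

\begin{result}\label{res:delays}
For a Mat\'ern-type source and regular channels, \eqref{eq:intro} holds, and
\begin{equation}\label{eq:mean}
\lim_{\bar\omega\to\infty}\frac1{\bar\omega}\int_0^{\bar\omega}d\omega\;\omega^p\,S_{gg'}(\omega)\,e^{-i\omega T}=\sum_{j:\,\cT_j=T}c_j .
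\end{equation}
This is nonzero exactly when $T$ is a lensing delay. For $p=4$,
\begin{equation}\label{eq:cusp}
C_{gg'}(T)=\frac1{12}\sum_jc_j\,|T-\cT_j|^3+\big(\text{a function of class }C^3\big).
\end{equation}
\end{result}

Equation \eqref{eq:mean} follows by averaging \eqref{eq:intro}. For \eqref{eq:cusp}, subtract $\sum_jc_je^{i\omega\cT_j}(1+\omega^2)^{-2}$ from $S$. The remainder is $O((1+|\omega|)^{-5})$, so its transform is of class $C^3$. The transform of $(1+\omega^2)^{-2}$ is $\frac14(1+|T|)e^{-|T|}$, whose leading non-smooth term is $|T|^3/12$.

Thus $\partial_T^3C_{gg'}$ jumps upwards at every lensing delay and is continuous elsewhere. A long correlation time can erase the peaks of the STAC, but it cannot erase or move these jumps.

A closed-form example shows the scales involved. Take the covariance
\[
s_0^2\exp\Big[-\big(T^2/\ell_t^2+|\xi-VT|^2/\ell_x^2\big)^{1/2}\Big],
\]
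with a constant pattern velocity $V$. Define
\[
L^2=\ell_x^2+V^2\ell_t^2,\qquad \ell_*=\ell_t\ell_x/L,\qquad \kappa^2=1+\omega^2\ell_*^2 .
\]
Completing the square in $T$ gives
\begin{gather}
|\hat K|=\frac{2s_0^2\ell_*}{\kappa^2}\,uK_1(u),\qquad
u=\kappa\Big(\frac{\xi_\parallel^2}{L^2}+\frac{\xi_\perp^2}{\ell_x^2}\Big)^{1/2},\\
P=\frac{8\pi s_0^2\ell_t\ell_x^2}{[1+\ell_t^2(\omega+k\cdot V)^2+\ell_x^2k^2]^2},
\end{gather}
where $K_1$ is the modified Bessel function and $\xi_\parallel$ is the component along $V$. So \eqref{eq:H} holds with $E(s)=sK_1(s)$ and
\begin{equation}\label{eq:ell}
\ell=\frac L\kappa\simeq\frac1{|\omega|}\Big(\frac{\ell_x}{\ell_t}+V^2\frac{\ell_t}{\ell_x}\Big)\qquad(|\omega|\ell_*\gg1).
\end{equation}
The direct term is now exponentially small in $|\omega|$, while the echoes fall only as $\omega^{-4}$.

\subsection{Higher image orders}\label{sec:tail}

Let $F_n=\int_{Y_n}w\,d^2y$ be the flux of image $n$ at unit emissivity. It decays exponentially with $n$ \cite{Johnson}. Let $S^{nn'}$ be the part of \eqref{eq:exact} from $Y_n\times Y_{n'}$. If image $n$ is simple, we may integrate over its emission point first, which gives
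\begin{equation}
\int dg\,dg'\,|S^{nn'}_{gg'}|\le Q\ell^2\,\Big(2\pi\int_0^\infty E(s)\,s\,ds\Big)\,(\max\mu_n)\,F_{n'} .
\end{equation}
No assumption on image $n'$ is needed. In particular, the omitted echoes of a simple direct image are bounded in this norm by $cQ\ell^2\sum_{n'>N}F_{n'}$. Relative to the natural size $Q\ell^2$, this is exponentially small in $N$, uniformly in frequency.

When both images have caustics we have only the weaker bound $QE(0)F_nF_{n'}$. We therefore do not claim that the limits $N\to\infty$ and $\omega\to\infty$ commute in general.

\subsection{Expansion in small inclination}\label{sec:small}

Suppose from now on that the gas follows circular geodesics, with four-velocity $u^t(\partial_t+\Omega\,\partial_\phi)$. We orient $\phi$ so that $\Omega>0$, allow either sign of $a$, and write $u^\phi=\Omega u^t$.

Displacing an emission event by $\delta x^\mu$ changes the arrival time by $-p_\mu\delta x^\mu$, for a photon of unit energy. Hence $\partial_\phi t_n=-\lambda_n$, and
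\begin{equation}\label{eq:clock}
\frac1{g_n}=u^t(1-\Omega\lambda_n)=u^t+u^\phi\,\partial_\phi t_n .
\end{equation}
This is the classical statement that $1/g$ is the rate of change of arrival time with the proper time of the emitter \cite{Perlick}.

For a polar observer, let $\hat t_n(r)$ and $b_n(r)$ be the travel time and screen radius of the order-$n$ ray from radius $r$. Let $\chi_n(r)$ be the azimuth it sweeps, namely $n\pi$ plus the frame-dragging angle. The ray reaches the pole from azimuth $\phi+\chi_n$, with $|p_\theta|=b_n$. Displacing the observer therefore gives
\begin{equation}
t_n=\hat t_n-\theta_o\,b_n\cos(\phi+\chi_n)+O(\theta_o^2).
\end{equation}
By (B), this expansion can be differentiated. With $Z(r)=b_{n'}e^{i\chi_{n'}}-b_ne^{i\chi_n}$, the echo surface is, up to $O(\theta_o^2)$,
\begin{align}
1/g&=u^t+\theta_o\,u^\phi\,b_n\sin(\phi+\chi_n),\nonumber\\
1/g'-1/g&=\theta_o\,u^\phi\,\mathrm{Im}(Ze^{i\phi}),\label{eq:tube}\\
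\cT&=\hat t_{n'}-\hat t_n-\theta_o\,\mathrm{Re}(Ze^{i\phi}).\nonumber
\end{align}
Each ring maps to an ellipse, and the disk maps to a tube.

At large order with $n'-n=m$, the differences $\hat t_{n'}-\hat t_n$ and $\chi_{n'}-\chi_n$ tend to $m\tau_0$ and $m\delta_0$. Here $\tau_0$ and $\delta_0$ are the duration and azimuth of half a polar photon orbit \cite{GL}. In this limit \eqref{eq:tube} reproduces the lags and angular offsets of the ridges in \cite{HHC}. Unlike those ridges, it also holds for $n=0$ and at every emission radius.

Equation \eqref{eq:tube} shows that the sum in \eqref{eq:main} is not empty. Its Jacobian is
\begin{equation}
\frac{\partial(1/g,1/g')}{\partial(r,\phi)}=\theta_o\,\frac{du^t}{dr}\,u^\phi\,\mathrm{Re}(Ze^{i\phi})+O(\theta_o^2).
\end{equation}
For circular geodesics $du^t/dr<0$. App.~\ref{app:Z} proves that $Z$ never vanishes for $(n,n')=(0,1)$. So the Jacobian of $\Sigma_{01}$ is not identically zero, for every spin and small $\theta_o>0$.

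For $a=0$ the same holds at every $0<\theta_o<\pi/2$. There $\lambda_0$ and $\lambda_1$ have simple zeros at $\phi=0$, with slopes of opposite sign. The Jacobian at $\phi=0$ is thus $(du^t/dr)\,u^\phi\,\partial_\phi(\lambda_0-\lambda_1)\ne0$.

In both cases analyticity makes the Jacobian nonzero almost everywhere. The delays recovered by \eqref{eq:mean} therefore include a dense subset of $\Sigma_{01}$.

\section{Black hole parameters from unresolved sources}\label{sec:param}

The edges $r=r_1,r_2$ of the annulus map to two closed curves, the \emph{rims} of $\Sigma_{01}$. We assume that images $0$ and $1$ are simple, and that neither rim lies in the plane $g=g'$. By Sec.~\ref{sec:small}, both conditions hold for every spin at small nonzero inclination, and for $a=0$ at all $0<\theta_o<\pi/2$. They also persist under small changes of the parameters.

Subtracting \eqref{eq:clock} for the two images shows that, along a rim,
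\begin{equation}\label{eq:ds}
ds:=\frac{d\cT}{1/g'-1/g}=\frac{d\phi}{u^\phi}.
\end{equation}
The isolated zeros of the denominator are removable. The middle expression involves only observables, and the right-hand side is the proper time of the gas. Since $t_0$ is periodic in $\phi$, \eqref{eq:clock} also gives
\begin{equation}\label{eq:loops}
\oint ds=\frac{2\pi}{\Omega u^t},\qquad
\oint\frac{ds}{g}=\frac{2\pi}{\Omega},\qquad
dt_0=\Big(\frac1g-u^t\Big)ds .
\end{equation}
These identities use only stationarity, axisymmetry and circular motion. They do not use the Kerr metric.

The rim as a point set suffices to evaluate them. Any arc of it off the plane $g=g'$ determines $(g,g',\cT)$ as a function of $s$, up to a shift, and analyticity extends this function to all $s$. Its minimal period is one full orbit. Indeed, $\lambda_0=-\partial_\phi t_0$ has zero mean, so it has at least two zeros in each of its periods, while by (A) it has exactly two zeros per orbit.

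Each rim thus yields $\Omega$, the factor $z=1/u^t$, and the function $t_0(\phi)$ up to shifts. Circular Kerr geodesics \cite{BPT} obey
\begin{equation}\label{eq:kepler}
\frac1\Omega=a+\frac{r^{3/2}}{\sqrt M},\qquad \frac{1-z^2}{\Omega^2}=a^2+3r^2 .
\end{equation}
The second relation follows from the first and the normalization
\[
z^2=1-\Omega^2(r^2+a^2)-\frac{2M}{r}(1-a\Omega)^2 .
\]
App.~\ref{app:orbits} proves that the values of $(\Omega,z)$ at two different radii determine $(M,a,r_1,r_2)$ uniquely. It also proves that one radius suffices if it is the innermost stable circular orbit (ISCO).

It remains to find the inclination. The extrema of $t_0(\phi)$ occur on the two direct rays with $\lambda=0$. By (A), at known $M$, $a$ and $r$, the measured quantity $\max t_0-\min t_0$ is a strictly increasing function of $\theta_o$. We have proved the following.

\begin{result}\label{res:unique}
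Among Kerr BHs with geodesic circular disks satisfying the two assumptions above, the two rims of $\Sigma_{01}$ determine $M$, $a$, $\theta_o\in(0,\pi/2)$, $r_1$ and $r_2$ uniquely. If the inner edge is known to be the ISCO, the inner rim alone determines $M$, $a$ and $\theta_o$.
\end{result}

The uniqueness is global. It requires no knowledge of the emissivity profile, the correlation lengths or the distance. It does take as input the rims of $\Sigma_{01}$, identified as such among the delays of Result~\ref{res:delays}. We have not proved that this labeling is always unambiguous.

\section{Observational considerations}\label{sec:real}

The results above concern ensemble averages at ideal resolution. The remarks in this section are order-of-magnitude guidance, not a detection forecast.

The direct term is negligible once $\ell$ is several times smaller than the distance $d$ in \eqref{eq:direct}. For the example \eqref{eq:ell}, this requires
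\begin{equation}
|\omega|\,d\gg\frac{\ell_x}{\ell_t}+V^2\frac{\ell_t}{\ell_x}.
\end{equation}
Long-lived advected structures raise the threshold, although it stays finite. Widely separated channels lower it. Since the band of allowed $g'-g$ has width proportional to $\theta_o$ in \eqref{eq:tube}, inclined sources are favored.

A channel of width $\delta g$ averages the phase $e^{i\omega\cT}$, so one needs $|\omega|\,|\partial\cT/\partial g|\,\delta g\lesssim1$. By \eqref{eq:ds}, the natural scale of the derivative is $1/u^\phi$, which is a few tens of $M$ in the inner disk. For $\omega\sim1/M$ this suggests $\delta g\sim10^{-2}$, or some tens of eV at the iron K$\alpha$ line.

The price of the separation is a faint signal. The power in one narrow channel scales as $Q\ell$, whereas the echo term scales as $Q\ell^2$ and is further reduced by demagnification. Photon noise is independent between channels and does not bias $S_{gg'}$, but it will limit the usable frequency range.

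The main physical assumption is locality. A compact corona that modulates the whole disk coherently violates \eqref{eq:H}. Its reverberation signal \cite{Uttley}, and any variable continuum, would have to be removed separately. The disk must also be thin compared with $1/|\omega|$, and must transmit some of the indirect light. Whether real sources meet these conditions at accessible frequencies remains open.

\appendix

\section{Explicit analytical expressions}

\subsection{Rays with zero angular momentum}\label{app:curv}

For $\lambda=0$ and unit energy, the null condition is
\begin{equation}
\Delta p_r^2+p_\theta^2=\Phi:=U(r)-a^2\sin^2\theta,\qquad U=\frac{(r^2+a^2)^2}{\Delta},
\end{equation}
and $b^2=p_\theta^2+a^2\sin^2\theta$ is conserved. The rays project to geodesics of the metric $\Phi\,(dr^2/\Delta+d\theta^2)$, whose arc length is the travel time. We let $\theta$ range over $\mathbb R$, so that rays continue through the poles.

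The Gaussian curvature of this metric is
\[
-\frac1{2\Phi}(\cL+\partial_\theta^2)\ln\Phi,\qquad \cL=\Delta\partial_r^2+(r-M)\partial_r .
\]
It is known to be negative for $a=0$ \cite{GW}. We show that it is negative for all spins. We have
\begin{equation}
\Phi^2(\cL+\partial_\theta^2)\ln\Phi=\Phi\,(\cL U-2a^2\cos2\theta)-\Delta\,U'^2-a^4\sin^22\theta .
\end{equation}
The $\sin^4\theta$ terms cancel, so the right-hand side is affine in $\sin^2\theta$. It therefore suffices to check positivity on the axis and on the equator.

On the axis, using $\cL\ln\Delta=-2(M^2-a^2)/\Delta$,
\begin{equation}\label{eq:axis}
(\cL+\partial_\theta^2)\ln\Phi=\cL\ln U-\frac{2a^2}U=\frac{2(M^2-a^2)}\Delta+\frac{2a^2\Delta+4Mr(r^2-a^2)}{(r^2+a^2)^2}>0 .
\end{equation}
On the equator, $\Phi=rh/\Delta$ with $h=r^3+a^2r+2Ma^2$, and
\begin{equation}
(\cL+\partial_\theta^2)\ln\Phi=\frac{2(M^2-a^2)}\Delta+\frac{Mr-a^2}{r^2}+\frac{2a^2}\Phi+\cL\ln h .
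\end{equation}
The first three terms have a positive sum. If $(\ln h)''\ge0$, the last term is positive too. Otherwise $\Delta\le(r-M)^2$ gives
\begin{equation}
\cL\ln h\ge\frac{r-M}{h^2}\Big[3Mr^4+4a^2r^3+6Ma^2r(3r-2M)+3Ma^4\Big]>0 .
\end{equation}
So the curvature is negative, and every normal Jacobi field $J$ obeys $JJ''\ge0$.

\emph{Proof of (A).} By \eqref{eq:axis}, $\cL\ln U>0$, so $U$ has a single minimum. The escaping launch directions at an equatorial point therefore form one arc. At its ends the ray is trapped, and the total polar sweep $\psi$ tends to $\pm\infty$.

The Jacobi field with $J=0$ and $J'=1$ at the source has $J'\ge1$ thereafter. The limit of $J'$ is the rate at which the final direction turns with the launch angle. Hence $\psi$ is strictly monotonic along the arc, and takes each real value exactly once.

An order-$n$ ray reaches the observer if and only if $|\psi|=(n+\frac12)\pi\pm\theta_o$, with an upward launch for even $n$ and a downward launch for odd $n$. This gives exactly two rays. The first variation of length gives $dt/d|\psi|=|p_\theta|$, evaluated at the observer. This is positive, because $b>|a|$ for any ray that leaves the equator. The two direct travel times differ by
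\[
\int_{\pi/2-\theta_o}^{\pi/2+\theta_o}|p_\theta|\,d|\psi| ,
\]
which increases strictly with $\theta_o$.

\emph{Proof of (B).} For a polar observer all rays have $\lambda=0$, and the argument above gives exactly one ray of each order from each point. Rays with screen radii $b$ and $b+\delta b$ are separated by a Jacobi field that tends to $\delta b$ at the observer. Since $J^2$ is convex and bounded in that direction, $|J|\ge|\delta b|$ along the whole ray. The emission radius thus has a nonzero derivative with respect to $b$, and by axisymmetry the image is simple. By compactness and the implicit function theorem, this persists for small $\theta_o$.

For $a=0$, spherical symmetry reduces every ray to the same planar problem. For $\theta_o<\pi/2$, each equatorial point has one sweep in $(n\pi,(n+1)\pi)$ that reaches the observer. It is not a multiple of $\pi$, so the rotation about the line of sight produces no caustic either.

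\subsection{Non-degeneracy of the leading surface}\label{app:Z}

For $(n,n')=(0,1)$, $Z=0$ requires both $b_0=b_1$ and $\chi_1-\chi_0\in2\pi\mathbb Z$. If $b_0=b_1$, a single polar ray crosses the equator twice at the same radius. Between the crossings it has a turning point $r_t$, where $U=b^2$ and $U'>0$.

The condition $U'>0$ reads $r_t^3-3Mr_t^2+a^2(r_t+M)>0$. It implies $r_t>2M$ and $r_t\Delta(r_t)>M(r_t^2-a^2)$. Along the ray, $r/\Delta$ is largest at $r_t$, and
\[
p_\theta^2\ge b^2-a^2=r_t\,h(r_t)/\Delta(r_t).
\]
The frame-dragging rate therefore obeys
\begin{equation}
\Big(\frac{d\phi}{d\theta}\Big)^2=\Big(\frac{2Mar}{\Delta\,p_\theta}\Big)^2\le\frac{4M^2a^2r_t}{\Delta(r_t)\,h(r_t)}\le\frac{4Ma^2}{r_t(r_t^2-a^2)}<\frac23 .
\end{equation}
The ray sweeps a polar angle $\pi$ between the crossings, so $|\chi_1-\chi_0-\pi|<\pi$. Hence $Z\ne0$.

\subsection{Inversion of the circular-orbit relations}\label{app:orbits}

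Let $A_i=1/\Omega_i$ and $B_i=(1-z_i^2)/\Omega_i^2$ be the data for the two edges, so that $A_2>A_1$ and $B_2>B_1$. For a trial spin $a$, \eqref{eq:kepler} gives
\begin{equation}
r_i(a)^2=\frac{B_i-a^2}3,\qquad M_i(a)=\frac{r_i(a)^3}{(A_i-a)^2}.
\end{equation}
A solution is a zero of $G=\ln(M_2/M_1)$. Suppose that there are two physical solutions $a'<a''$, and mark quantities of the second by double primes. On $[a',a'']$ both $r_i$ and $A_i-a$ are positive, and
\begin{equation}\label{eq:Gprime}
\frac{dG}{da}=\frac{\frac13(B_2-B_1)H(a)-2(A_2-A_1)}{(A_1-a)(A_2-a)},\qquad
H=\frac{a(A_1-a)(A_2-a)}{r_1^2r_2^2}.
\end{equation}
This is negative for $a\le0$.

At $a=a''$, the derivative equals $k(r_2'')-k(r_1'')$, where $k(r)=2\sqrt{M''}\,r^{-3/2}-a''r^{-2}$. The function $k$ decreases for $r>M''>|a''|$, so $dG/da<0$ there too.

For $0<a\le a''$, the inequality of arithmetic and geometric means gives
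\begin{equation}
\frac{d\ln H}{da}=\sum_{i=1}^2\Big[\frac1{2a}+\frac{2a}{3r_i^2}-\frac1{A_i-a}\Big]\ge\sum_{i=1}^2\Big[\frac2{\sqrt3\,r_i}-\frac1{A_i-a}\Big].
\end{equation}
In this range $A_i-a\ge A_i-a''>r_i''$, and $r_i^2\le r_i''^2+a''^2/3<\frac43r_i''^2$. Each bracket is thus positive, and $H$ increases. The numerator in \eqref{eq:Gprime} is negative at $a''$, so it is negative throughout $(0,a'']$.

Hence $G$ decreases strictly on $[a',a'']$ and cannot vanish at both ends. The spin is therefore unique, and it fixes $M$, $r_1$ and $r_2$.

At the ISCO \cite{BPT}, set $v=\sqrt{3r/M-2}\in(1,5)$. Then $a=\frac13\sqrt{Mr}\,(4-v)$, and \eqref{eq:kepler} gives
\begin{equation}
z=\frac{(v-1)\sqrt{v^2+2}}{v^2-v+6},
\end{equation}
so that
\begin{equation}
\frac{d\ln z}{dv}=\Big[\frac1{v-1}-\frac v{v^2-v+6}\Big]+\Big[\frac v{v^2+2}-\frac{v-1}{v^2-v+6}\Big].
\end{equation}
Both brackets are positive. So $z$ determines $a/M$ and $r/M$, and $\Omega$ then determines $M$.

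\end{document}
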